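# A short proof that there are many equiprojective polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Pournin proved that there are at least $k^{k(3/2+O(1/\log k))}$ combinatorial types of $k$-equiprojective polytopes. We give a short, self-contained proof by one explicit construction, which works for both parities of $k$. It yields the stronger bound $2^{k^2/64-O(k)}$. A separate argument shows that this is optimal up to the constant in the exponent.

## 1. Introduction

A 3-dimensional polytope is *$k$-equiprojective* if its orthogonal projection on every plane not orthogonal to a facet is a $k$-gon. Let $E(k)$ be the number of combinatorial types of such polytopes.

**Previous results.** Shephard [7] asked in 1968 how to construct all equiprojective polytopes. Hasan and Lubiw [5] characterized them. Hasan et al. [4] built examples by cutting and gluing, which give a linear lower bound on $E(k)$. The best previous bound that I know of is the main theorem of Buffière and Pournin [1]:

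$$E(k)\ \ge\ k^{k\left(\frac32+O\left(\frac1{\log k}\right)\right)}\qquad(k\to\infty).\tag{1}$$

For even $k$, they count zonotopes, using oriented matroids and the Goodman–Pollack bound on order types [3]. For odd $k$, they derive a new characterization from [5], study its behaviour under Minkowski sums, and show that the type of a zonotope can be recovered after a generic triangle is added. Cousaert [2] extended the even case to higher dimensions, using the zonotope count of [1]. I know of no other proof of (1).

**New results.**

**Theorem 1.** *Let $k\ge14$ and $n=\lfloor (k-6)/8\rfloor$. Then*

$$E(k)\ \ge\ \frac{2^{n^2}}{8k^2}.$$

Thus $\log_2E(k)\ge k^2/64-O(k)$. The logarithm of the right side of (1) is $O(k\log k)$, so Theorem 1 implies (1). The proof uses only basic properties of support functions, recalled in Section 2. It needs no order types, no oriented matroids, no characterization of equiprojectivity, and no separate treatment of odd $k$.

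The next result is not needed for (1). Together with Theorem 1 it gives $E(k)=2^{\Theta(k^2)}$.

**Theorem 2.** *For every $k$, we have $E(k)\le 12^{2k^2}$.*

**The idea.** The normal fan of a polytope draws a diagram on the unit sphere. The edges of a projection correspond to the points where a great circle crosses this diagram. Great circles are centrally symmetric, so moving part of the diagram to a vacant antipodal position does not change the number of crossings.

We draw an $n\times n$ grid, with both diagonals in every square, using $O(n)$ circles and half-circles. Then, independently for each square, we either leave its diagonals in place or move them to the antipodal square. On the polytope, a move cuts off a vertex and glues a pyramid on the opposite facet.

The construction was suggested by the characterization in [1, Theorem 1.3], which is insensitive to such moves. Counting two for a circle and one for a half-circle also appears in [1, Section 4]. We use no result of that paper.

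## 2. Support functions

This section fixes terminology and recalls four elementary facts. See [9, Chapter 7] for normal fans and [6] for their use in studying projections.

Call $h:\mathbb R^3\to\mathbb R$ *piecewise linear* if finitely many planes through the origin cut $\mathbb R^3$ into closed cones on each of which $h$ is linear. Its *crease set* $\Gamma(h)$ is the set of unit vectors near which $h$ is not linear.

**(A) Convexity.** Suppose that two of the cones share a 2-dimensional face in the plane $\ell=0$, where $\ell$ is a linear form. The linear form of $h$ on the side $\ell\ge0$, minus that on the side $\ell\le0$, equals $c\ell$ for some number $c$, the *jump*. If all jumps are nonnegative, then $h$ is convex. Indeed, it is convex along generic lines, and hence along all lines by continuity.

**(B) The diagram.** A convex piecewise linear function $h$ is the maximum of its linear forms $u\mapsto p\cdot u$. It is therefore the support function of the convex hull $P$ of these points $p$.

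If $P$ is 3-dimensional, then $\Gamma(h)$ is its *diagram*, the cell decomposition that its normal fan cuts on the unit sphere. The *nodes*, where at least three arcs meet, are the outer unit normals of the facets. Each edge gives an *arc*, the shorter great-circle arc between the normals of its two facets. The *regions* correspond to the vertices. The diagram is dual to the boundary of $P$, so polytopes of the same combinatorial type have isomorphic diagrams.

**(C) Projections.** A plane $H$ through the origin is orthogonal to no facet exactly when it contains no node. In that case it crosses arcs transversally. The projection of $P$ on $H$ has support function $h|_H$, so it has $|H\cap\Gamma(h)|$ edges. This is the number of arcs whose ends are separated by $H$, and it does not change when $H$ is tilted slightly.

**(D) Size.** A diagram contained in a union of at most $k$ great circles has fewer than $2k^2$ arcs. Indeed, every node lies on at least two of the circles. Each circle therefore carries at most $2(k-1)$ nodes, and so at most $2(k-1)$ arcs.

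## 3. Proof of Theorem 1

Write $k=8n+6+r$, where $n\ge1$ and $0\le r\le7$. We use coordinates $u=(x,y,z)$ and the notation $a_+=\max(a,0)$.

### Step 1. A grid with diagonals

Define

$$g(u)=|z|+\sum_{i=0}^{n}\bigl(|x-iz|+|y-iz|\bigr),$$

$$f(u)=\sum_{l=1}^{2n-1+r}|x+y-lz_+|\ +\ \sum_{l=1}^{2n-1}|x-y+nz-lz_+|.$$

Call the $2n+3$ planes $z=0$, $x=iz$, $y=iz$ that appear in $g$ the *walls*. They cut $\mathbb R^3$ into closed convex cones, the *chambers*.

On each of the half-spaces $z\ge0$ and $z\le0$, the function $f$ is a sum of absolute values of linear forms. So $f$ is convex on each chamber. Off the wall $z=0$, its crease set is the union of $4n+r$ open half-circles, one in each of the planes

$$x+y=lz\quad(0\le l\le 2n-1+r),\qquad x-y+nz=lz\quad(0\le l\le 2n-1).\tag{2}$$

The half-circle lies in $z>0$ when $l\ge1$, and in $z<0$ when $l=0$.

Let $Q=\{0,\dots,n-1\}^2$. For $q=(i,j)\in Q$, let $K_q$ be the cone over $[i,i+1]\times[j,j+1]\times\{1\}$. Both $K_q$ and $-K_q$ are chambers. We call the intersection of $K_q$ with the unit sphere *the square $q$*. Put

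$$\delta_q(u)=|x+y-(i+j+1)z|+|x-y-(i-j)z|.$$

In the interior of the square $q$, the crease set of $\delta_q$ is the union $X_q$ of the two open diagonals. We have

$$f-\delta_q\ \text{ is linear on }K_q,\qquad f\ \text{ is linear on }-K_q.\tag{3}$$

Indeed, on $K_q$ only two of the forms in $f$ change sign: the one with $l=i+j+1$ in the first sum, and the one with $l=n+i-j$ in the second. These two terms add up to $\delta_q$. On $-K_q$ no form changes sign, because there $z_+=0$, $x+y\le0$ and $x-y+nz\le0$.

### Step 2. Moving the diagonals

The identity $|a|+|b|=\max(|a+b|,|a-b|)$ gives

$$\delta_q(u)=\max\bigl(|2x-(2i+1)z|,\ |2y-(2j+1)z|\bigr).$$

Hence the tent function $t_q=(z-\delta_q)_+$ equals $z-\delta_q$ on $K_q$ and vanishes on every other chamber. For any subset $S\subseteq Q$, define

$$f_S(u)=f(u)+\sum_{q\in S}\bigl(t_q(u)-t_q(-u)\bigr).$$

Since $\delta_q(-u)=\delta_q(u)$, it follows from (3) that, for $q\in S$,

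$$f_S\ \text{ is linear on }K_q,\qquad f_S-\delta_q\ \text{ is linear on }-K_q.\tag{4}$$

On all remaining chambers, $f_S=f$. So $f_S$ is piecewise linear and convex on each chamber.

Across the walls, $f_S$ has only finitely many jumps, and all jumps of $g$ are positive. Choose $M$ so large that all jumps of

$$h_S=f_S+Mg$$

across the walls are positive. Since $g$ is linear on each chamber, $h_S$ is convex by (A). It is thus the support function of a polytope $P_S$. This polytope is 3-dimensional: the three coordinate planes are walls, and the jumps across them give segments in $P_S$ parallel to all three axes.

Let $\Gamma_S=\Gamma(h_S)$. It consists of the circles cut by the walls together with the crease set of $f_S$. By Step 1 and (4):

- $\Gamma_\varnothing$ is the union of $2n+3$ great circles and $4n+r$ open half-circles. It contains every $X_q$ and is disjoint from every $-X_q$.
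- $\Gamma_S$ is obtained from $\Gamma_\varnothing$ by replacing $X_q$ with $-X_q$ for each $q\in S$.

### Step 3. Every $P_S$ is $k$-equiprojective

Let $H$ be a plane through the origin that contains no node of $\Gamma_S$. By (C), we may tilt $H$ so that it avoids every intersection point of two of the great circles cut by the walls and the planes (2). Then $H$ meets each circle of $\Gamma_\varnothing$ twice and each half-circle once, and all these points are distinct. Since $H=-H$, it meets $X_q$ and $-X_q$ equally often. Therefore

$$|H\cap\Gamma_S|=|H\cap\Gamma_\varnothing|=2(2n+3)+(4n+r)=k.$$

By (C), $P_S$ is $k$-equiprojective.

### Step 4. At most $8k^2$ sets $S$ give the same combinatorial type

We use the standard device of rooting a planar map. A *flag* is a mutually incident triple consisting of a node, an arc and a region. Each arc lies in four flags. Since $\Gamma_S$ is contained in $6n+3+r\le k$ great circles, it has at most $8k^2$ flags, by (D).

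In every $\Gamma_S$, the corners of the squares are nodes and their sides are arcs. The square $q$ is a single quadrilateral region if $q\in S$. Otherwise it consists of four triangular regions around a central node. Fix a side of the square $(0,0)$ and one end of this side. Together with the adjacent region inside that square, they form the *root flag* of $\Gamma_S$.

**Claim.** *If an isomorphism $\psi:\Gamma_S\to\Gamma_T$ sends the root flag to the root flag, then $S=T$.*

Call a square $q$ *anchored* if $\psi$ fixes one of its sides, fixes both ends of that side, and sends the adjacent region $R$ inside $q$ to a region inside $q$. The square $(0,0)$ is anchored.

Let $q$ be anchored. The regions $R$ and $\psi(R)$ have the same number of sides, so $q\in S$ if and only if $q\in T$. Moreover, $\psi$ maps the regions inside $q$ onto the regions inside $q$: in the triangular case, these are the four regions around the third node of $R$. So $\psi$ maps the boundary 4-cycle of $q$ to itself. It fixes two adjacent nodes of this cycle, and hence all its nodes and arcs. Each arc borders exactly two regions, so every square sharing a side with $q$ is anchored too.

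The grid is connected, so all squares are anchored. This proves the claim.

Now fix $T$. For each $S$ such that $P_S$ has the same type as $P_T$, choose an isomorphism $\Gamma_S\to\Gamma_T$. By the claim, the root flags of different $\Gamma_S$ are sent to different flags of $\Gamma_T$. So there are at most $8k^2$ such sets $S$.

There are $2^{n^2}$ subsets of $Q$, and Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Let $P$ be $k$-equiprojective. We first show that its edges have at most $k$ directions. This also follows from [1, Theorem 4.2], but here is a direct proof.

Call a vector $d$ *generic* if it is parallel to no facet. For an edge $e$ whose two facets have outer normals $a$ and $b$, put $\chi_e(d)=1$ if $(a\cdot d)(b\cdot d)<0$, and $\chi_e(d)=0$ otherwise. By (C), $\sum_e\chi_e(d)=k$ for every generic $d$.

Fix a nonzero vector $v$ parallel to an edge, and put $m_v(d)=\sum_{e\parallel v}\chi_e(d)$. For generic $d$ and small $\varepsilon>0$, both vectors $v\pm\varepsilon d$ are generic. The quantity $\chi_e(v+\varepsilon d)+\chi_e(v-\varepsilon d)$ equals:

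- $2\chi_e(d)$, if both $a$ and $b$ are orthogonal to $v$, that is, if $e\parallel v$;
- $1$, if exactly one of them is orthogonal to $v$;
- $2\chi_e(v)$, if neither is.

These quantities sum to $2k$, and the last two values do not depend on $d$. So $m_v(d)$ is the same for all generic $d$. It is positive, because for any given edge $e$ some generic $d$ has $\chi_e(d)=1$. The numbers $m_v$, one for each edge direction, sum to $k$. Hence there are at most $k$ edge directions.

The diagram of $P$ lies in the great circles orthogonal to these directions. By (D), it is a planar map with fewer than $2k^2$ arcs, and this map determines the combinatorial type of $P$. Tutte [8] proved that the number of rooted planar maps with $m$ edges is

$$\frac{2\cdot3^m}{(m+1)(m+2)}\binom{2m}{m},$$

which is at most $12^m$. Therefore $E(k)\le\sum_{m<2k^2}12^m\le12^{2k^2}$. ∎

## References

1. T. Buffière and L. Pournin, *Many equiprojective polytopes*, arXiv:2307.11366 (2023).
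2. A. Cousaert, *Equiprojective polytopes in higher dimension*, arXiv:2601.13095 (2026).
3. J. E. Goodman and R. Pollack, *Upper bounds for configurations and polytopes in $\mathbb R^d$*, Discrete Comput. Geom. 1 (1986), 219–227.
4. M. Hasan, M. M. Hossain, A. López-Ortiz, S. Nusrat, S. A. Quader and N. Rahman, *Some new equiprojective polyhedra*, arXiv:1009.2252 (2010).
5. M. Hasan and A. Lubiw, *Equiprojective polyhedra*, Comput. Geom. 40 (2008), 148–155.
6. J. C. Lagarias, Y. Luo and A. Padrol, *Moser's shadow problem*, arXiv:1310.4345.
7. G. C. Shephard, *Twenty problems on convex polyhedra, Part II*, Math. Gaz. 52 (1968), 359–367.
8. W. T. Tutte, *A census of planar maps*, Canad. J. Math. 15 (1963), 249–271.
9. G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
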